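\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{axiom}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Utility Independence and Uncertainty Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Utility independence is the condition behind the standard decompositions of multiattribute utility. These decompositions were derived under expected utility and later extended to particular alternatives to it. We show that no functional form is needed. On connected attribute spaces they hold for every continuous and monotone preference that is strictly monotone on bets on a single event, and one utility function delivers all of them at once. We also determine which attitudes toward uncertainty are compatible with utility independence: in a suitable scale, the certainty equivalent must be translation invariant or homogeneous. Finally, we characterize monotone recursive preferences over a finite horizon without assuming stationarity or additivity over time.
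\end{abstract}

\section{Introduction}

Most decisions under uncertainty have consequences with several attributes. A treatment affects both the length of a life and its quality. A public project has a cost, a safety record, and an environmental impact. A saving plan determines consumption at many dates. A utility function over such consequences can rarely be assessed directly, so applied work builds it from functions of one attribute at a time.

The usual justification is \textit{utility independence}: the ranking of gambles over an attribute $y$ does not depend on the level $z$ at which the other attributes are held fixed. Under expected utility this condition is equivalent to
\begin{equation}\label{eq:KR}
u(z,y)=a(z)+b(z)v(y),\qquad b>0,
\end{equation}
and the multilinear, multiplicative, and additive forms follow from \eqref{eq:KR} by algebra \citep{KR}. The proof of \eqref{eq:KR} takes one line, since two von Neumann--Morgenstern utilities for the same preference are affinely related. A general preference under uncertainty, however, comes with no cardinal utility to which this line could be applied. Does multiattribute utility theory depend on the theory of choice under uncertainty on which it was built? Since \citet{Fishburn} this question has been studied one model at a time.

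We answer it without a model. Suppose that attribute spaces are connected and that preferences are continuous and monotone, meaning that an act with a better consequence in every state is preferred. Suppose also that there is one event on which bets respond strictly to both prizes. Theorem \ref{thm:main} shows that utility independence then holds if and only if a sure level $z$ combined with a gamble $g$ over $y$ is evaluated by
$$
V(z,g)=a(z)+b(z)\,I(v\circ g),
$$
where $I$ is a certainty equivalent that respects the affine changes of scale induced by $z$. In particular, \eqref{eq:KR} holds. Unless $z$ is irrelevant, there are three possibilities. Utility is additive and $I$ is translation invariant; or utility is multiplicative and $I$ is homogeneous; or $a$ and $b$ are unrestricted and $I$ commutes with every increasing affine map.

Applications impose several independence conditions together, and their joint consequences require the decompositions to hold for the \textit{same} utility function. Theorem \ref{thm:many} shows that such a function exists. Consequently, every restriction that a family of utility independence conditions places on an expected utility maximizer's ranking of consequences applies to our decision maker as well. Corollary \ref{cor:forms} records the multilinear and additive cases.

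We then turn to intertemporal choice, where the attributes are dates. Theorem \ref{thm:rec} characterizes the recursive preferences that are monotone. Time aggregators and consumption sets may change with age, and certainty equivalents may change with age and with the shocks observed. Monotonicity forces all the time aggregators to be affine in suitable scales. The invariance that it demands of the certainty equivalents can only increase over time.

The three theorems have a common origin. A change in $z$ acts on the utility levels attainable with $y$, and monotonicity together with independence makes the certainty equivalent commute with this action. Proposition \ref{prop:lin} shows that connected families of such symmetries become affine after a single change of scale. The cardinal utility that the classical proof takes as given is thus produced by the independence condition itself.

\medskip
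\noindent\textbf{Related literature}. The expected utility results are due to \citet{Pollak} and \citet{Keeney}, among others, and are collected in \citet{KR}. \citet{Fishburn} obtains related decompositions for weighted and skew-symmetric bilinear utility. Closest to Theorems \ref{thm:main} and \ref{thm:many} are \citet{Miyamoto} and \citet{MW}; the latter extend the classical decompositions to rank-dependent utility, state-dependent utility, Choquet expected utility, and prospect theory. See also \citet{Dyckerhoff} and \citet{BDFW}. These four papers work with preferences that are additive across states on a suitable set of acts, such as rank-ordered binary gambles, so that a cardinal utility is available from the start. We assume no additivity on any set of acts. To our knowledge, the decompositions were not known in this generality.

Closest to Theorem \ref{thm:rec} is \citet{BKL}. They characterize monotone recursive preferences in a stationary infinite-horizon setting, with real-valued consumption and utility increasing in it. \citet{MPS} derive translation invariance of the certainty equivalents, also in the presence of learning, when deterministic streams are ranked by discounted utility. Both papers obtain an invariance property by applying monotonicity to plans with different deterministic beginnings, and we use this device too.

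When $z$ is a real number and utility is strictly increasing in it, our commutation relation is a generalized distributivity equation. The theory of these equations, including their link with affine maps, is due to \citet{Lun1,Lun2}, and \citet{BKL} rely on it. We need arbitrary connected parameter spaces, common fixed points, and one global scale for several equations, so we give a direct proof. Proposition \ref{prop:lin} can also be read as an analogue, for partially defined maps, of the theorem of \citet{Narens} and \citet{Alper} that transitive groups of increasing homeomorphisms of the line whose elements are determined by a fixed finite number of points are conjugate to affine groups.

\section{Notation and framework}

Intervals are nondegenerate, and need not be closed or bounded. A \textit{scale} on an interval is a continuous and strictly increasing real function. We write $\Aff$ for the group of maps $r\mapsto a+br$ with $b>0$. Its elements are the translations and the \textit{dilations} $r\mapsto o+\lambda(r-o)$, where $\lambda>0$ and $o\in\R$ is the center. The \textit{standard groups} are the trivial group, the group of translations, the group of dilations with a given center, and $\Aff$. Every subset of $\Aff$ lies in a smallest standard group.

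Let $S$ be a set of states with an algebra of events $\Sigma$. For an interval $K$, let $B_0(K)$ be the set of measurable functions $S\to K$ with finitely many values. Constants are identified with constant functions, and $xEx'$ equals $x$ on the event $E$ and $x'$ elsewhere. A \textit{certainty equivalent} is a nondecreasing map $I:B_0(K)\to K$ with $I(r)=r$ for all $r\in K$. It is \textit{continuous} if it is continuous on the functions measurable with respect to any given finite partition. It is \textit{sensitive} if $I(rEr')$ is strictly increasing in $r$ and in $r'$ for some event $E$.

We say that $I$ \textit{commutes with} $\alpha\in\Aff$ if $I(\alpha\circ\xi)=\alpha(I(\xi))$ whenever $\xi$ and $\alpha\circ\xi$ belong to $B_0(K)$. It is \textit{translation invariant} if it commutes with all translations, and \textit{homogeneous} if it commutes with all dilations centered at $0$.

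\subsection{Framework}

The set of consequences is $X=Z\times Y$, where $Z$ and $Y$ are connected and separable topological spaces. Each may itself be a list of attributes, and neither carries an order or a mixture operation. An \textit{act} is a measurable map $f:S\to X$ with finitely many values, and $\mathbf F$ is the set of all acts. Choice under risk is included: take $S=[0,1]$ and rank acts by their distributions.

We write $\mathbf F_Y$ for the set of acts $(z,g)$ whose first coordinate is a constant $z\in Z$, so that only $g:S\to Y$ is uncertain. These are the acts to which utility independence refers, and our first theorem uses no others.

\subsection{Preferences}

Let $\succsim$ be a binary relation whose domain is $\mathbf F_Y$ or $\mathbf F$. In the axioms, all acts are understood to lie in that domain.

\begin{axiom}{Weak order (WO)}
The relation $\succsim$ is complete and transitive.
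\end{axiom}

\begin{axiom}{Continuity (C)}
For every act $f$ and every partition of $S$ into $k$ nonempty events, the acts that are constant on its cells and weakly better than $f$ form a closed set, and so do those that are weakly worse. The topology is that of $Z\times Y^k$ for $\mathbf F_Y$ and that of $X^k$ for $\mathbf F$.
\end{axiom}

\begin{axiom}{Nontriviality (NT)}
There are $z\in Z$ and $y,y'\in Y$ with $(z,y)\succ(z,y')$.
\end{axiom}

The next two axioms take the place of a theory of choice under uncertainty.

\begin{axiom}{Monotonicity (M)}
If $f(s)\succsim f'(s)$ for all $s\in S$, then $f\succsim f'$.
\end{axiom}

\begin{axiom}{Sensitivity (SE)}
There is an event $E$ such that $x\succ x'$ implies $xEx''\succ x'Ex''$ and $x''Ex\succ x''Ex'$.
\end{axiom}

Sensitivity holds, for example, if improving either prize of a coin toss is a strict improvement. The last axiom is the object of our study.

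\begin{axiom}{Utility independence (UI)}
For all $z,z'\in Z$ and all $g,g'$, $(z,g)\succsim(z,g')$ if and only if $(z',g)\succsim(z',g')$.
\end{axiom}

\section{Monotonicity and utility independence}

Our main result describes all the preferences that satisfy these axioms.

\begin{theorem}\label{thm:main}
For a binary relation $\succsim$ on $\mathbf F_Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\succsim$ satisfies WO, C, NT, M, SE, and UI.
\item There are continuous functions $a:Z\to\R$ and $b:Z\to(0,\infty)$, a continuous nonconstant $v:Y\to\R$, and a continuous sensitive certainty equivalent $I$ on $B_0(v(Y))$ such that
\begin{equation}\label{eq:rep}
V(z,g)=a(z)+b(z)\,I(v\circ g)
\end{equation}
represents $\succsim$, and at least one of the following holds:
\begin{enumerate}[(a)]
\item $a\equiv0$ and $b\equiv1$;
\item $b\equiv1$ and $I$ is translation invariant;
\item $a\equiv0$ and $I$ is homogeneous;
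\item $I$ commutes with every element of $\Aff$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof has three steps. First, certainty equivalents of bets on $E$ define a mean on utility levels, and changes in $z$ are symmetries of this mean. By sensitivity, a symmetry is determined by its values at two points. Second, connectedness supplies symmetries close to the identity. Counting their iterates gives scales in which the mean is translation invariant, away from at most one exceptional point. Third, in such a scale every symmetry is convex or concave and solves a common differential equation. Integrating that equation makes all symmetries affine. The exceptional point, if there is one, becomes the center of a group of dilations.

We next discuss what the theorem says about attitudes toward uncertainty. We then extend it to several attributes and to recursive preferences.

\subsection{Invariance and uncertainty attitudes}

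Case (a) says that $z$ does not matter. In every other case utility independence restricts how the decision maker responds to uncertainty. Measured in units of $v$, her uncertainty aversion is constant in the absolute sense in case (b), in the relative sense in case (c), and in both senses in case (d).

Nothing more is implied. In case (b) one may have $I(rEr')=r+\theta(r'-r)$ for any $\theta$ such that $\theta(0)=0$ and both $\theta(d)$ and $d-\theta(d)$ are strictly increasing. Preferences over bets may thus be far from any parametric model, and \eqref{eq:KR} still holds.

When $v>0$, taking logarithms turns case (c) into case (b). The multiplicative case matters when some level of $y$ makes $z$ irrelevant.

\begin{corollary}\label{cor:zero}
Suppose that $\succsim$ satisfies the axioms of Theorem \ref{thm:main} and that, for some $y_0$, $(z,y_0)\sim(z',y_0)$ for all $z,z'$. Then $\succsim$ is represented by $b(z)I(v\circ g)$ with $v(y_0)=0$, where $I$ is homogeneous unless $b$ is constant.
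\end{corollary}

With $y$ the duration of life, $z$ its quality, and $y_0=0$, this is the model of quality-adjusted life years that \citet{MWBP} derive under expected and rank-dependent utility.

\medskip
\noindent\textbf{The role of the axioms}. Neither sensitivity nor monotonicity can be dropped. Let $Z=[0,1]$, $Y=[-1,1]$, and $U(z,y)=y+z\max\{y,0\}$. No increasing transformation of $U$ has the form \eqref{eq:KR}: since $z$ is irrelevant for all $y\le0$, both $a$ and $b$ would be constant. Now take two states. The criterion $\min_sU(z,g(s))$ satisfies every axiom except SE. The criterion $U(z,\bar g)$, where $\bar g$ is the average of $g$, satisfies every axiom except M. The latter is of the type introduced by \citet{Selden}.

\subsection{Several attributes: one utility for all conditions}

Let $X=X_1\times\dots\times X_n$, with each $X_i$ connected and separable, and let $\succsim$ be defined on $\mathbf F$. A nonempty proper set $A$ of attributes is \textit{utility independent} if UI holds for $Y=\prod_{i\in A}X_i$ and $Z=\prod_{i\notin A}X_i$. Theorem \ref{thm:main} gives a decomposition for each such $A$, in a scale that might depend on $A$. The next result removes this dependence.

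\begin{theorem}\label{thm:many}
Suppose that $\succsim$ on $\mathbf F$ satisfies WO, C, M, and SE. There is a continuous $u:X\to\R$ that represents $\succsim$ on $X$ and such that, for every utility independent set $A$,
$$
u(x)=a_A(x_{-A})+b_A(x_{-A})\,v_A(x_A)
$$
for some continuous functions $a_A$, $b_A>0$, and $v_A$.
\end{theorem}

An expected utility maximizer with utility $u$ therefore ranks consequences as our decision maker does, and satisfies every utility independence condition that she satisfies. The classical forms follow.

\begin{corollary}\label{cor:forms}
Under the assumptions of Theorem \ref{thm:many}:
\begin{enumerate}[1.]
\item If each single attribute is utility independent, then $\succsim$ is represented on $X$ by a multilinear function $\sum_{B\subseteq\{1,\dots,n\}}k_B\prod_{i\in B}v_i(x_i)$ with continuous $v_i$.
\item If every nonempty proper set of attributes is utility independent, then $\succsim$ is represented on $X$ by a sum $\sum_i v_i(x_i)$ with continuous $v_i$.
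\end{enumerate}
\end{corollary}

\noindent\textbf{Relationship with the literature}. The second part covers both the additive and the multiplicative form of \citet{Keeney}, which differ by a logarithm. With three or more relevant attributes it also follows from separability of the riskless ranking \citep{Debreu60,Gorman}. That route is unavailable with two attributes, and it is unavailable for the first part. In those cases the riskless content of the hypothesis holds for every strictly increasing function on $[0,1]^n$, and the whole restriction comes from the presence of uncertainty.

\subsection{Relaxing stationarity in recursive models}

Let the dates be $0,\dots,T$, with $T\ge1$. Before each date $t\ge1$ a shock is drawn from a finite set $S$ with at least two elements, and $\Sigma=2^S$. Consumption at date $t$ lies in a connected topological space $C_t$. The last one may be a space of bequests, or of infinite deterministic streams. A \textit{plan} is a list $h=(h_0,\dots,h_T)$ of maps $h_t:S^t\to C_t$.

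\begin{definition}
A \textnormal{recursive model} consists of intervals $K_0,\dots,K_T$, a continuous surjection $v:C_T\to K_T$, and, for each $t<T$,
\begin{enumerate}[1.]
\item a continuous surjection $W_t:C_t\times K_{t+1}\to K_t$ that is strictly increasing in its second argument;
\item for each history $\sigma\in S^t$, a continuous certainty equivalent $I_\sigma$ on $B_0(K_{t+1})$ that is strictly increasing in every coordinate.
\end{enumerate}
Values are defined by $V_\sigma(h)=v(h_T(\sigma))$ for $\sigma\in S^T$ and
$$
V_\sigma(h)=W_t\bigl(h_t(\sigma),\,I_\sigma(s\mapsto V_{\sigma s}(h))\bigr)\qquad\text{for }\sigma\in S^t,\ t<T.
$$
Plans are ranked by $V_\varnothing$, the value at the empty history.
\end{definition}

Surjectivity only says that $K_t$ is the set of attainable values. To \textit{rescale} a model is to express each $K_t$ in a new scale and transform $v$, $W_t$, and $I_\sigma$ accordingly. This leaves preferences unchanged. Axiom M now requires $h\succsim h'$ whenever, along every sequence of shocks, the stream delivered by $h$ is weakly preferred to the stream delivered by $h'$. Recursive models can violate this requirement \citep{CE}, as do many of those of \citet{EZ}.

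\begin{theorem}\label{thm:rec}
Fix a recursive model and reference levels $c_t^0\in C_t$ for $t<T$. The following are equivalent:
\begin{enumerate}[(i)]
\item Preferences satisfy M.
\item The model can be rescaled so that, for all $t<T$,
$$
W_t(c,r)=a_t(c)+b_t(c)\,r,\qquad a_t(c^0_t)=0,\quad b_t(c_t^0)=1,
$$
with $a_t$ and $b_t>0$ continuous, and each $I_\sigma$ with $\sigma\in S^t$ commutes with every element of $G_t$. Here $G_t$ is the smallest standard group containing the maps $r\mapsto a_\tau(c)+b_\tau(c)r$ for all $\tau\le t$ and $c\in C_\tau$.
\end{enumerate}
\end{theorem}

Deterministic streams are thus ranked by an age-dependent version of the endogenous discounting criterion of \citet{Epstein}. The groups $G_t$ increase with $t$, so the horizon splits into at most three consecutive phases. Certainty equivalents are unrestricted until consumption first matters. They must then be invariant under a one-parameter group, and finally under all of $\Aff$.

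The last two phases correspond to the two families of \citet{BKL}. Without stationarity, one decision maker can pass from the first family to the second. For instance, take $T=2$, $c_0\in[-1,1]$, $c_1\in[1,2]$, and $c_2\in[0,1]$. The criterion
$$
h_0+I_\varnothing\bigl(s\mapsto h_1(s)\,I_s(h_2(s,\cdot))\bigr)
$$
is monotone whenever $I_\varnothing$ is translation invariant and each $I_s$ commutes with $\Aff$. Discounting is endogenous, and yet $I_\varnothing$ need not be homogeneous.

\section{Concluding remarks}

The decompositions of multiattribute utility theory follow from utility independence and basic continuity and dominance requirements. An analyst who has verified the independence conditions can use them without deciding which model of risk or ambiguity is correct. She does commit to an invariance property of the certainty equivalent, and Theorem \ref{thm:main} says which one.

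Our arguments use the connectedness of attribute spaces throughout. They say nothing about discrete attributes, or about weaker forms of independence that allow conditional preferences to reverse or to collapse to indifference.

\section*{Appendix}

We first prove a result on means, which involves no preferences. We then derive the theorems from it.

\subsection*{Symmetries of a mean}

A \textit{partial mean} on an interval $J$ consists of a family of subintervals, called \textit{patches}, and an operation $x*y$, defined whenever $x$ and $y$ lie in a common patch. Subintervals of patches are required to be patches. On each patch $*$ must be continuous and strictly increasing in each argument, with $x*x=x$. Hence $x*y$ lies strictly between $x$ and $y$ when $x\ne y$.

A \textit{symmetry} is an increasing homeomorphism $\varphi$ from a patch onto a patch such that $\varphi(x*y)=\varphi(x)*\varphi(y)$. Inverses, restrictions, and compositions of symmetries are symmetries on any interval where they are defined. We call $\varphi$ \textit{affine in the scale} $u$ if $u\circ\varphi=\alpha\circ u$ for some $\alpha\in\Aff$, and \textit{linear in} $u$ if moreover $\alpha(0)=0$.

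A \textit{sweep} is a family of symmetries $(\varphi_z)_{z\in Z}$ with a common domain $K$, indexed by a connected space $Z$, such that $z\mapsto\varphi_z(x)$ is continuous for each $x\in K$, some $\varphi_z$ is the identity, and $\bigcup_z\varphi_z(K)=J$. It is \textit{trivial} if all its members are the identity. A \textit{pivot} is a point of $K$ fixed by all its members. Every sweep satisfies
\begin{equation}\label{eq:cover}
\bigcup_z\varphi_z(\inte K)=\inte J.
\end{equation}
Indeed, the union is open and dense in $J$. It is connected because, for $p\in\inte K$, each of its intervals meets the connected subset $\{\varphi_z(p):z\in Z\}$.

\begin{proposition}\label{prop:lin}
For every partial mean on $J$ there is a scale on $J$ in which all members of all sweeps are affine.
\end{proposition}

The proof takes five lemmas.

\begin{lemma}\label{lem:rigid}
Let $\varphi$ and $\psi$ be symmetries with the same domain $D$.
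\begin{enumerate}[1.]
\item If they agree at two points, they are equal.
\item If they agree at $x\in\inte D$ and $\varphi\ge\psi$ near $x$, they are equal.
\item If $D$ is compact, every sequence of symmetries on $D$ with values in a fixed compact patch has a subsequence that converges uniformly to a constant or to a symmetry.
\end{enumerate}
\end{lemma}

\begin{proof}
A relatively closed subset of a patch that is closed under $*$ is convex. Otherwise it would contain the endpoints $a<b$ of a gap, and $a*b$ would lie in the gap.

1. By this remark, $P=\{\varphi=\psi\}$ is an interval, closed in $D$. Suppose that $b=\sup P<\sup D$, and take $a\in P$ with $a<b$. For $y>b$ close to $b$ we have $a*y\in(a,b)$, so $\varphi(a)*\varphi(y)=\varphi(a)*\psi(y)$. One of the patches $[\varphi(a),\varphi(y)]$ and $[\varphi(a),\psi(y)]$ contains the other. Strict monotonicity gives $\varphi(y)=\psi(y)$, a contradiction. The left end is symmetric.

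2. By continuity and the intermediate value theorem, there are $a<x<b$ arbitrarily close to $x$ with $a*b=x$. We may assume that $\psi(a)$ and $\psi(b)$ lie in the patch $\varphi(D)$. Since $\varphi(a)*\varphi(b)=\psi(a)*\psi(b)$ and $\varphi\ge\psi$ at $a$ and $b$, the two maps agree at both points. Apply part 1.

3. By Helly's selection theorem, a subsequence converges pointwise to a nondecreasing $h$ with $h(x*y)=h(x)*h(y)$. The closure of $h(D)$ is closed under $*$, hence convex. So $h$ has no jumps, and monotonicity makes the convergence uniform. Suppose that some level set of $h$ contains two points. The argument of part 1, with the constant map in place of $\psi$, shows that it is all of $D$. Otherwise $h$ is strictly increasing, and it is a symmetry.
\end{proof}

A scale $w$ on an open patch $L$ is a \textit{translation scale} if, for every $t\in\R$, the map $w^{-1}(w+t)$ is a symmetry on $\{x\in L:w(x)+t\in w(L)\}$ whenever this set is nonempty. A point is \textit{regular} if it lies in an open patch that has a translation scale. We construct such scales by counting steps, in the manner of \citet{Holder}.

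\begin{lemma}\label{lem:flow}
Let $L$ be an open patch and $(\psi_n)$ a sequence of symmetries. Suppose that, on each compact subinterval of $L$, $\psi_n$ is defined and has no fixed point for large $n$, and converges uniformly to the identity. Then $L$ has a translation scale $w$. Moreover, on each compact subinterval of its domain, $w^{-1}(w+t)$ is a uniform limit of integer powers of the maps in a subsequence of $(\psi_n)$.
\end{lemma}

\begin{proof}
The inverses satisfy the same hypotheses. Passing to a subsequence and possibly to inverses, assume that $\psi_n>\mathrm{id}$ on each compact subinterval for large $n$. For $x<y$ in $L$ and large $n$, let $N_n(x,y)$ be the least $m$ with $\psi_n^m(x)\ge y$. It is also the least $m$ with $\psi_n^{-m}(y)\le x$. This number is nondecreasing in the interval $[x,y]$ and tends to infinity with $n$. For $x<y<y'$,
\begin{equation}\label{eq:add}
N_n(x,y)+N_n(y,y')-1\le N_n(x,y')\le N_n(x,y)+N_n(y,y').
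\end{equation}

We first show that $N_n(x,y)/N_n(y,y')$ is bounded. Suppose that it tends to infinity along a subsequence. Put $m_n=N_n(y,y')$ and choose $x_0<x$ in $L$. By Lemma \ref{lem:rigid}.3, along a further subsequence $\psi_n^{m_n}$ converges uniformly on $[x_0,y]$ to a map $h\ge\mathrm{id}$ with $h(y)=y'$. We have $h>\mathrm{id}$ on $[x,y]$. This is clear if $h$ is constant, and follows from Lemma \ref{lem:rigid}.2 if $h$ is a symmetry. So for some $\varepsilon>0$ and large $n$, $\psi_n^{m_n}\ge\mathrm{id}+\varepsilon$ on $[x,y]$. Then $N_n(x,y)\le(1+(y-x)/\varepsilon)m_n$, a contradiction. The same argument for the inverses bounds the reciprocal ratio. By \eqref{eq:add}, the counts of any two compact subintervals of $L$ have a bounded ratio.

Fix $p<q$ in $L$ and put $k_n=N_n(p,q)$. Apply Helly's theorem to the locally bounded nondecreasing functions equal to $N_n(p,x)/k_n$ for $x>p$, to $0$ at $p$, and to $-N_n(x,p)/k_n$ for $x<p$. Along a subsequence we obtain $w:L\to\R$ such that
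$$
w(y)-w(x)=\lim_n N_n(x,y)/k_n>0\qquad\text{for all }x<y.
$$
Take $t>0$ and $x_1<x_2<y$ in $L$ with $w(x_2)+t<w(y)$, and put $m_n=\lfloor tk_n\rfloor$. For large $n$, $\psi_n^{m_n}$ maps $[x_1,x_2]$ into $[x_1,y]$. Let $h\ge\mathrm{id}$ be a limit given by Lemma \ref{lem:rigid}.3. Comparing $m_n$ with $N_n(x,y')$ for $y'>x$ shows that $w(y')<w(x)+t$ implies $h(x)\ge y'$, while $w(y')>w(x)+t$ implies $h(x)\le y'$. In terms of one-sided limits,
\begin{equation}\label{eq:sandwich}
w(h(x)-)\le w(x)+t\le w(h(x)+)\qquad\text{for }x\in[x_1,x_2].
\end{equation}

Suppose that $w$ jumps at $c$. Choose $x_1<c<x_2<y$, and $t$ smaller than both the jump and $w(y)-w(x_2)$. For all $x<c$ close to $c$ we have $w(c-)<w(x)+t<w(c+)$, so $h(x)=c$ by \eqref{eq:sandwich}. But $h(x_2)\ge x_2>c$. Thus $h$ is neither constant nor injective, which is impossible.

Therefore $w$ is a scale, and \eqref{eq:sandwich} says that $h=w^{-1}(w+t)$ on $[x_1,x_2]$. These intervals exhaust the domain of $w^{-1}(w+t)$, which is thus a symmetry. Negative $t$ are treated in the same way with negative powers.
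\end{proof}

\begin{lemma}\label{lem:sweep}
For a nontrivial sweep with domain $K$, there are $e\in[-\infty,\infty]$ and a sequence of its members that satisfies the hypotheses of Lemma \ref{lem:flow} on each component of $\inte K\setminus\{e\}$. If the sweep has a pivot, one may take $e$ to be the pivot.
\end{lemma}

\begin{proof}
The set $Z_0=\{z:\varphi_z=\mathrm{id}\}$ is closed, nonempty, and different from $Z$. By connectedness it meets the closure of its complement. So we can choose $z_n\notin Z_0$ such that $\varphi_{z_n}$ is within $1/n$ of the identity at the first $n$ points of a countable dense subset of $K$. By monotonicity, $\varphi_{z_n}\to\mathrm{id}$ uniformly on compact subintervals of $\inte K$. By Lemma \ref{lem:rigid}.1, each $\varphi_{z_n}$ has at most one fixed point, which is the pivot if there is one. Along a subsequence, either there are no fixed points or they converge to some $e\in[-\infty,\infty]$.
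\end{proof}

A translation scale on $L$ is \textit{canonical} if every symmetry with domain and range in $L$ is affine in it. Restrictions and increasing affine transformations of canonical scales are canonical. If $w$ is a translation scale or a canonical scale on $L$, and $\varphi$ is a symmetry defined on $L$, then $w\circ\varphi^{-1}$ has the same property on $\varphi(L)$.

\begin{lemma}\label{lem:canon}
Every regular point has a neighborhood with a canonical scale. Two canonical scales are affinely related on the intersection of their domains.
\end{lemma}

\begin{proof}
Use a translation scale as the coordinate on an open patch $L$, so that translations within $L$ are symmetries. In the following claims, $\varphi:D\to L$ is an arbitrary symmetry with $D\subseteq L$ open.

\begin{claim}\label{cl:convex}
$\varphi$ is affine, strictly convex, or strictly concave.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:convex}]
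For $d>0$ smaller than the length of $D$, let $\Delta_d(x)=\varphi(x+d)-\varphi(x)$ on $D_d=D\cap(D-d)$. Suppose that $\Delta_d$ takes a value $t$ twice. By Lemma \ref{lem:rigid}.1, the symmetries $\varphi(\cdot+d)$ and $\varphi+t$ agree on the open interval $\{x\in D_d:\varphi(x)+t\in L\}$. This interval therefore equals $\{\Delta_d=t\}$, which is closed in $D_d$. Hence each $\Delta_d$ is constant or injective.

Suppose that some $\Delta_d$ is constant. For every small $d'>0$ there is $x$ with $x,x+d+d'\in D$, and then $\Delta_{d'}(x)=\Delta_{d'}(x+d)$. So $\Delta_{d'}$ is constant for all small $d'$, and the continuous map $\varphi$ is affine. If instead every $\Delta_d$ is injective, then $\varphi(x+2d)-2\varphi(x+d)+\varphi(x)$ never vanishes on the connected set of admissible pairs $(x,d)$. It has constant sign, so $\varphi$ is strictly convex or strictly concave.
\end{proof}

\begin{claim}\label{cl:C1}
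$\varphi$ is continuously differentiable and $\varphi'>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:C1}]
By Claim \ref{cl:convex}, the one-sided derivatives are finite and positive, and they agree outside a countable set. Suppose that the ratio of the right to the left derivative at $x$ is $\rho\ne1$. Choose a small $t\neq0$ such that $\varphi$ is differentiable at both points $x_\pm=\varphi^{-1}(\varphi(x)\pm t)$. For the symmetry $\varphi^{-1}(\varphi+t)$, this ratio is $\rho$ at $x$ and $1/\rho$ at $x_-$. That symmetry is neither convex nor concave, contrary to Claim \ref{cl:convex}. So $\varphi$ is differentiable, and a differentiable convex or concave function has a continuous derivative.
\end{proof}

\begin{claim}\label{cl:ode}
There is a constant $\kappa$, the same for all $\varphi$, such that $(\log\varphi')'=\kappa(1-\varphi')$ at every point of $D$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:ode}]
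Let $\Gamma$ be the set of germs at $0$ of the maps $\gamma(r)=\varphi(x+r)-\varphi(x)$, over all $\varphi$ and all $x\in D$. Since translations are symmetries, $\Gamma$ is a group. If $\gamma'(0)=1$, then by Claim \ref{cl:convex} $\varphi$ lies on one side of the translation tangent to it at $x$. By Lemma \ref{lem:rigid}.2, $\gamma$ is the identity. So the homomorphism $\gamma\mapsto\gamma'(0)$ is injective, and $\Gamma$ is commutative.

Put $q_\gamma(r)=\log\gamma'(r)-\log\gamma'(0)$. The chain rule gives $q_{\gamma\circ\delta}=q_\gamma\circ\delta+q_\delta$. By commutativity, for $r$ near $0$,
\begin{equation}\label{eq:cocycle}
q_\gamma(r)-q_\gamma(\delta(r))=q_\delta(r)-q_\delta(\gamma(r)).
\end{equation}
If every $\varphi$ is affine, take $\kappa=0$. Otherwise some $\varphi'$ is strictly monotone. By Lebesgue's theorem it is differentiable at some point where it differs from $1$. This yields $\delta\in\Gamma$ such that $\mu=\delta'(0)\ne1$ and $c=q_\delta'(0)$ exists. Since $q_{\delta^{-1}}=-q_\delta\circ\delta^{-1}$, we may assume that $\mu<1$.

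Fix $\gamma\in\Gamma$ and let $\lambda=\gamma'(0)$. The right side of \eqref{eq:cocycle} is $c(1-\lambda)r+o(r)$. For small $r$, the iterates $r_j=\delta^j(r)$ have the sign of $r$ and tend to $0$, and $\sum_{j\ge0}r_j=r/(1-\mu)+o(r)$. Evaluate \eqref{eq:cocycle} at each $r_j$ and sum. The left side telescopes and $q_\gamma(r_j)\to0$, so
$$
q_\gamma(r)=\frac{c}{1-\mu}\,(1-\lambda)\,r+o(r).
$$
This is the assertion at the point $x$, with $\kappa=c/(1-\mu)$.
\end{proof}

If every $\varphi$ is affine, the coordinate is already canonical. Otherwise $\kappa\ne0$. Integrating Claim \ref{cl:ode} gives $e^{\kappa\varphi(x)}\varphi'(x)=be^{\kappa x}$ with $b>0$. So every $\varphi$ is affine in the scale $r=e^{\kappa x}/\kappa$. In this new coordinate the old translations are the maps $r\mapsto\lambda r$, and some symmetry has the form $\varphi(r)=a+br$ with $a\ne0$. For all $\lambda$ close to $1$,
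$$
r\mapsto\lambda^{-1}\varphi^{-1}(\lambda\varphi(r))=r+(1-\lambda^{-1})\,a/b
$$
is a symmetry on a fixed neighborhood of a point $r_0$ in the domain of $\varphi$. These maps include all small translations, so the new coordinate is a translation scale near $r_0$. Conjugating by the maps $r\mapsto\lambda r$ gives the same conclusion near every point of $L$. This proves existence.

For uniqueness, let $w$ and $\tilde w$ be canonical on the same patch, and let $\rho=\tilde w\circ w^{-1}$. Translations in $w$ are affine in $\tilde w$, so $\rho(x+t)=a(t)+b(t)\rho(x)$ whenever both sides are defined. Here $b$ is positive, and it is continuous because it is a ratio of increments of $\rho$. The monotone function $\rho$ is differentiable somewhere, hence everywhere, and $\rho'(x+t)=b(t)\rho'(x)$. It follows that $\rho'$ is positive and continuous and that $\log\rho'$ is affine. Thus $\rho$ is affine, or an affine transformation of an exponential. The same holds for $\rho^{-1}$. A logarithm has neither form, so $\rho$ is affine.
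\end{proof}

\begin{lemma}\label{lem:pivot}
Suppose that a nontrivial sweep has a pivot $o$. Then there is a scale $u$ on $J$, with $u(o)=0$, in which every symmetry that fixes $o$ is linear.
\end{lemma}

\begin{proof}
Suppose that $o<\sup J$, and consider first $J_+=J\cap[o,\infty)$. It is the union of the sets $\varphi_z(K\cap[o,\infty))$, so $o<\sup K$. Let $w$ be the translation scale on $L=(o,\sup K)$ given by Lemmas \ref{lem:flow} and \ref{lem:sweep}.

We show that $w(o+)=-\infty$. Take $t<0$ such that $\tau=w^{-1}(w+t)$ has a nonempty domain, and a compact subinterval $Q$ of that domain with right endpoint $y$. On $Q$, $\tau$ is a uniform limit of powers of members of the sweep. Eventually these powers lie below the identity. They are then iterates of a map that fixes $o$ and sends $[o,y]$ into itself. By Lemma \ref{lem:rigid}.3 there is a symmetry $h$ on $[o,y]$ with $h(o)=o$ and $h=\tau$ on $Q$. By Lemma \ref{lem:rigid}.1, $h=\tau$ wherever both are defined. If $w(o+)$ were finite, $\tau(x)$ would tend to $o$ as $x$ decreases to some $x_1>o$. This would give $h(x_1)=h(o)$, a contradiction.

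Call a scale $v$ on a patch with minimum $o$ \textit{radial} if $v(o)=0$ and $v^{-1}(\lambda v)$ is a symmetry for all $\lambda\in(0,1]$. We have just shown that $v=e^w$ extends to a radial scale on $[o,\sup K)$. Let a symmetry fix $o$ and have its domain and range inside the domain of a radial scale. It, or its inverse, agrees at two points with some $v^{-1}(\lambda v)$. By Lemma \ref{lem:rigid}.1 it is linear in that scale. In particular, if $v$ and $\tilde v$ are radial, then on their common domain $\rho=\tilde v\circ v^{-1}$ satisfies $\rho(\lambda r)=b(\lambda)\rho(r)$. This is Cauchy's equation after taking logarithms, so $\tilde v=cv^k$ with $c,k>0$.

Each $v\circ\varphi_z^{-1}$ is radial on $\varphi_z([o,\sup K))$. Replace it by a multiple of a power of itself, so that it agrees with $v$ near $o$. Any two of these scales then agree on their common domain, and together they define a scale $u_+$ on $[o,\sup J)$.

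If $J$ has a maximum $j$, then $[o,j]=\varphi_z(K\cap[o,\infty))$ for some $z$, so $[o,j]$ is a patch. The limit $u_+(j-)$ is finite. Otherwise $u_+^{-1}(u_+/2)$ would extend to a symmetry fixing both $o$ and $j$, contrary to Lemma \ref{lem:rigid}.1. So $u_+$ extends to a scale on $J_+$. Every compact interval $[o,y]\subseteq J_+$ is a patch on which $u_+$ is radial. Hence every symmetry that fixes $o$ is linear in $u_+$ to the right of $o$.

If $o>\inf J$, the same construction gives a scale $u_-\le0$ on $J\cap(-\infty,o]$. When $o$ is an endpoint of $J$ we are done. Otherwise consider the group of two-sided germs at $o$ of symmetries fixing $o$. Each germ $\gamma$ has multipliers $\lambda_+(\gamma)$ in $u_+$ and $\lambda_-(\gamma)$ in $u_-$, and both are homomorphisms. If $\lambda_+\ge1\ge\lambda_-$ or $\lambda_+\le1\le\lambda_-$, then $\gamma$ lies on one side of the identity, so it is the identity by Lemma \ref{lem:rigid}.2. Thus $\log\lambda_+$ and $\log\lambda_-$ always have the same sign.

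The sweep provides a germ $\gamma_0$ with $\lambda_+(\gamma_0)>1$. Applying the last observation to $\gamma^m\gamma_0^{-l}$, for all integers $m\ge1$ and $l$, shows that the two ratios $\log\lambda_\pm(\gamma)/\log\lambda_\pm(\gamma_0)$ lie on the same side of every rational number. They are therefore equal, and $\lambda_+=\lambda_-^k$ for a constant $k>0$. Take $u=u_+$ to the right of $o$ and $u=-|u_-|^k$ to the left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We may assume that a nontrivial sweep exists. By Lemma \ref{lem:pivot}, we are done if some point is a pivot of every nontrivial sweep.

Suppose first that $o\in\inte J$ is not regular, and take any nontrivial sweep. By \eqref{eq:cover}, $o=\varphi_z(e)$ for some $z$ and some $e\in\inte K$. Symmetries preserve regularity at interior points of their domains. So the connected set $\{\varphi_{z'}(e):z'\in Z\}$, which contains $e$ and $o$, consists of points that are not regular. By Lemmas \ref{lem:flow} and \ref{lem:sweep}, $e$ is the only such point in the open set $\inte K$. The connected set is therefore $\{e\}$, and $o=e$ is a pivot.

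Suppose now that all points of $\inte J$ are regular. By Lemma \ref{lem:canon}, continuing a canonical scale along the interval gives a scale $u$ on $\inte J$ that is canonical near every point. Symmetries carry canonical scales to canonical scales. So each symmetry is locally affine in $u$ on the interior of its domain, and hence affine there. If $u$ has finite limits at those endpoints of $J$ that belong to $J$, its continuous extension is the required scale.

Otherwise $u$ is unbounded near an endpoint $o\in J$, say $o=\min J$. For any sweep we have $o=\varphi_z(e)$ for some $z$, where $e=\min K$. If $\varphi_{z'}(e)\ne o$ for some $z'$, then $\varphi_{z'}(e)\in\inte J$. The symmetry $\varphi_z\circ\varphi_{z'}^{-1}$ would then send an open interval on which $u$ is bounded onto one on which it is unbounded, although it is affine in $u$. Hence $\varphi_{z'}(e)=o$ for all $z'$. As the sweep contains the identity, $o=e$ is a pivot.
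\end{proof}

\subsection*{Proofs of Theorems \ref{thm:main} and \ref{thm:many} and their corollaries}

We need two facts about certainty equivalents. The first extends invariance from a connected family to a group.

\begin{lemma}\label{lem:group}
Let $I$ be a continuous certainty equivalent on $B_0(K)$. Let $z\mapsto\alpha_z\in\Aff$ be a continuous family, indexed by a connected space, that contains the identity. If $I$ commutes with every $\alpha_z^{-1}\alpha_{z'}$, then it commutes with every element of the smallest standard group containing the family.
\end{lemma}

\begin{proof}
Let $(R_t)_{t\in\R}$ be the one-parameter group of translations, or of dilations with a given center. We use the following observation. Suppose that for each compact interval $Q\subseteq\inte K$ there are arbitrarily small $t\ne0$ such that $I(R_t\circ\xi)=R_t(I(\xi))$ for all $\xi\in B_0(Q)$. Then $I$ commutes with every $R_t$.

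To see this, note that by taking inverses on a larger $Q$ we may choose the sign of these small steps. If $\xi$ and $R_t\circ\xi$ have values in $\inte K$, then all $R_{t'}\circ\xi$ with $t'$ between $0$ and $t$ have values in one compact $Q$. Iterating small steps and using continuity gives the identity for $\xi$. For any other nonconstant $\xi$ with $\xi,R_t\circ\xi\in B_0(K)$, apply this to $(1-\varepsilon)\xi+\varepsilon r$, where $\min\xi<r<\max\xi$, and let $\varepsilon\to0$. For constant $\xi$ there is nothing to prove.

Assume that the family is not constant. If its members commute with one another, then $\alpha_z=R_{t(z)}$ for a single one-parameter group and a continuous nonconstant function $t$. The differences $t(z')-t(z)$ take all small values, and the observation applies.

Suppose that they do not commute. Let $\mathcal A_\varepsilon$ be the set of maps $\alpha_z^{-1}\alpha_{z'}$ whose coefficients are within $\varepsilon$ of those of the identity. The set of $z$ such that $\alpha_z$ lies in the group generated by $\mathcal A_\varepsilon$ is nonempty, open, and closed. So that group contains the whole family, and $\mathcal A_\varepsilon$ contains two elements that do not commute. Their commutator is a nonzero translation of size $O(\varepsilon)$. For given $Q$ and small $\varepsilon$, all partial products in the commutator map $Q$ into $K$. By the observation, $I$ is translation invariant.

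One of those two elements has slope different from $1$. For any given center, composing it with a translation of size $O(\varepsilon)$ gives a nontrivial dilation with that center, close to the identity. By the observation, $I$ commutes with all dilations, and hence with all of $\Aff$.
\end{proof}

The second fact turns invariance back into monotonicity. For translations, an inequality of this kind is used by \citet{MPS}.

\begin{lemma}\label{lem:compare}
Let $I$ be a certainty equivalent on $B_0(K)$ that commutes with $\alpha\in\Aff$. If $\xi,\zeta\in B_0(K)$ and $\alpha\circ\xi\ge\zeta$, then $\alpha(I(\xi))\ge I(\zeta)$.
\end{lemma}

\begin{proof}
Choose $[p,q]\subseteq K$ containing the values of $\xi$ and $\zeta$. If $\alpha(p)>q$, then $\alpha(I(\xi))\ge\alpha(p)>I(\zeta)$. Otherwise let $\eta=\max\{\zeta,\alpha(p)\}$. Then $\zeta\le\eta\le\alpha\circ\xi$, and both $\eta$ and $\alpha^{-1}\circ\eta$ have values in $[p,q]$. Hence $I(\zeta)\le I(\eta)=\alpha(I(\alpha^{-1}\circ\eta))\le\alpha(I(\xi))$.
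\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$[(i)\Rightarrow(ii)]$. A weak order with closed contour sets on a connected separable space has a continuous real representation \citep{Eilenberg,Debreu54}. Let $U$ be such a representation on $X$. Put $J=U(X)$ and $K_z=U(z,Y)$. By NT and UI, each $K_z$ is an interval.

By M, an act $(z,g)$ lies between its best and worst consequences. By C and the connectedness of $Y$, it is indifferent to some $(z,y)$. Setting $V(z,g)=U(z,y)$ gives a representation of $\succsim$, which by C is continuous on each $Z\times Y^k$. By M again, $V(f)$ depends only on $U\circ f$. Thus $V(f)=\bar I(U\circ f)$ for a single functional $\bar I$ on $\bigcup_zB_0(K_z)$, whose restriction to each $B_0(K_z)$ is a certainty equivalent.

These restrictions are continuous. Indeed, fix a finite partition. As a function of the value on one cell, $\bar I$ is nondecreasing, and its range is a continuous image of $Y$. So it has no jumps. A nondecreasing function of finitely many real variables that is separately continuous is jointly continuous, as one sees by raising, and then lowering, the coordinates one at a time.

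With $E$ given by SE, the operation $r*r'=\bar I(rEr')$ is therefore a partial mean on $J$ whose patches are the subintervals of the sets $K_z$. Fix $z_0$ and let $K=K_{z_0}$. By UI, the formula $\varphi_z(U(z_0,y))=U(z,y)$ defines an increasing bijection from $K$ to $K_z$, which is a homeomorphism. Also by UI, $(z_0,g)\sim(z_0,y)$ implies $(z,g)\sim(z,y)$. That is,
\begin{equation}\label{eq:commute}
\bar I(\varphi_z\circ\xi)=\varphi_z(\bar I(\xi))\qquad\text{for all }\xi\in B_0(K).
\end{equation}
Hence $(\varphi_z)$ is a sweep.

Compose $U$ with the scale given by Proposition \ref{prop:lin}, and keep the same notation. Now $\varphi_z$ is the restriction to $K$ of an affine map $\alpha_z(r)=a(z)+b(z)r$. The coefficients are continuous, since they are determined by the values at two points. Let $v=U(z_0,\cdot)$, and let $I$ be the restriction of $\bar I$ to $B_0(K)$. Then \eqref{eq:commute} gives \eqref{eq:rep}. It also shows that $\alpha_z\circ\xi=\alpha_{z'}\circ\xi'$ implies $\alpha_z(I(\xi))=\alpha_{z'}(I(\xi'))$. So Lemma \ref{lem:group} applies. The four kinds of standard group give cases (a)--(d); for dilations, first move the origin of the utility scale to their center.

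$[(ii)\Rightarrow(i)]$. Axioms WO, C, NT, and UI are immediate. Take $E$ from the sensitivity of $I$. Both $E$ and its complement are nonempty, so the acts compared in SE share the same $z$, and SE follows. In each of the four cases $I$ commutes with $\alpha_{z'}^{-1}\alpha_z$, where $\alpha_z(r)=a(z)+b(z)r$. If $(z,g)$ is weakly better than $(z',g')$ in every state, then $\alpha_{z'}^{-1}\alpha_z\circ v\circ g\ge v\circ g'$. Lemma \ref{lem:compare} gives $V(z,g)\ge V(z',g')$, which is M.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
In the preceding proof every $\alpha_z$ fixes $v(y_0)$. Move the origin to this point. Then $a\equiv0$, and the standard group is either trivial or the group of dilations centered at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $U$ be a continuous representation on $X$. If it is constant there is nothing to prove. Otherwise, the first three paragraphs of the proof of Theorem \ref{thm:main}, with $X$ in place of $Y$, give a continuous certainty equivalent $\bar I$ on $B_0(J)$, where $J=U(X)$, such that $\bar I(U\circ f)$ represents $\succsim$. By SE, $r*r'=\bar I(rEr')$ is a partial mean for which every subinterval of $J$ is a patch. This mean does not depend on any choice of attributes. Let $u$ be the composition of $U$ with the scale given by Proposition \ref{prop:lin}.

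Let $A$ be utility independent. If $U$ does not depend on $x_A$, take $v_A=0$ and $b_A=1$. Otherwise $A$ defines a sweep for this mean, as in \eqref{eq:commute}. Its members are affine in the chosen scale, which is the stated decomposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Given Theorem \ref{thm:many}, the algebra is that of \citet{KR}. Discard the attributes on which $u$ does not depend. We may assume that at least two remain.

1. Normalize $v_i$ so that $v_i(x_i^0)=0$ and $v_i(x_i^1)=1$ at two levels $x_i^0$ and $x_i^1$. Then $u(x)=(1-v_i(x_i))u(x_i^0,x_{-i})+v_i(x_i)u(x_i^1,x_{-i})$. Expand successively in $i=1,\dots,n$.

2. Fix $x^0$, normalize $u(x^0)=0$, and put $u_i(x_i)=u(x_i,x^0_{-i})$. Since $\{i\}$ is utility independent, $u_i$ is not identically zero. The decomposition for the complement of $\{i\}$ can be written
$$
u(x)=u_i(x_i)+b_i(x_i)\,u(x_i^0,x_{-i}),\qquad b_i>0.
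$$
Varying only the attributes $i$ and $j$ gives $(b_i-1)u_j=(b_j-1)u_i$. So $b_i=1+ku_i$ for a common constant $k$. If $k=0$, induction gives $u=\sum_iu_i$. Otherwise it gives $1+ku=\prod_ib_i>0$. Then $k^{-1}\log(1+ku)=\sum_ik^{-1}\log b_i$ is a strictly increasing transformation of $u$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rec}}

For $t<T$ and $z=(c_0,\dots,c_t)$ in the connected space $Z_t=C_0\times\dots\times C_t$, let
$$
F_z=W_0(c_0,\cdot)\circ\dots\circ W_t(c_t,\cdot):K_{t+1}\to K_0.
$$
By surjectivity, each $r\in K_{t+1}$ is the value of some deterministic stream $d(r)$ for the dates after $t$. The utility of the full stream $(z,d(r))$ is $F_z(r)$. Write $z_t^0=(c_0^0,\dots,c_t^0)$.

\begin{proof}[Proof of Theorem \ref{thm:rec}]
$[(i)\Rightarrow(ii)]$. We begin with the analogue of \eqref{eq:commute}.

\begin{claim}\label{cl:prefix}
Let $\sigma\in S^t$, $z,z'\in Z_t$, and $\xi,\xi'\in B_0(K_{t+1})$. If $F_z\circ\xi=F_{z'}\circ\xi'$, then $F_z(I_\sigma(\xi))=F_{z'}(I_\sigma(\xi'))$.
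\end{claim}

\begin{proof}[Proof of Claim \ref{cl:prefix}]
Let $h[z,p,\xi]$ be the plan that gives $z$ through date $t$, and continues with $d(\xi(s))$ after the history $\sigma s$ and with $d(p)$ if $\sigma$ has not occurred. For fixed $z$ and $p$, its value is a strictly increasing function of $I_\sigma(\xi)$.

Fix $s_0\in S$, and put $p=\xi(s_0)$, $p'=\xi'(s_0)$, and $r'=I_\sigma(\xi')$. Since $r'$ lies between the extreme values of $\xi'$, there is $r\in K_{t+1}$ with $F_z(r)=F_{z'}(r')$. Then
$$
h[z,p,\xi]\sim h[z',p',\xi']\sim h[z',p',r']\sim h[z,p,r].
$$
The first and last indifferences follow from M, because the plans deliver indifferent streams along every sequence of shocks. The middle one follows from the recursion. Hence $I_\sigma(\xi)=r$.
\end{proof}

Fix $\sigma\in S^{T-1}$ and a nonempty proper subset $E$ of $S$. By Claim \ref{cl:prefix}, the formula
$$
F_z(r)*F_z(r')=F_z(I_\sigma(rEr')),\qquad z\in Z_{T-1},
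$$
defines a partial mean on $K_0$ whose patches are the subintervals of the sets $F_z(K_T)$. The maps $F_z\circ F_{z^0_{T-1}}^{-1}$ form a sweep. By Proposition \ref{prop:lin} there is a scale $u$ on $K_0$ such that the functions $u\circ F_z$, for $z\in Z_{T-1}$, are affine transformations of one another.

The same is true for $z\in Z_t$ with $t<T-1$. To see this, for $y\in C_{t+1}\times\dots\times C_{T-1}$ write $F_{(z,y)}=F_z\circ H_y$, where $H_y:K_T\to K_{t+1}$ is the composition of the remaining aggregators. On each open interval $H_y(\inte K_T)$, the function $u\circ F_z$ is an affine transformation of $u\circ F_{z_t^0}$. These intervals cover $\inte K_{t+1}$, by the argument for \eqref{eq:cover}. A locally affine function on an interval is affine, and continuity takes care of the endpoints.

Rescale the model by $u_0=u$ and $u_{t+1}=u\circ F_{z^0_t}$. Then
$$
u_t(W_t(c,r))=u\bigl(F_{(c_0^0,\dots,c_{t-1}^0,c)}(r)\bigr)=a_t(c)+b_t(c)\,u_{t+1}(r),
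$$
with continuous coefficients that equal $0$ and $1$ at $c_t^0$. In the rescaled model, each $F_z$ with $z\in Z_t$ is the restriction of an affine map $\alpha_z$. These maps form a continuous family containing the identity. They include the maps that define $G_t$ and are products of those maps, so $G_t$ is the smallest standard group containing them. By Claim \ref{cl:prefix} and Lemma \ref{lem:group}, $I_\sigma$ commutes with every element of $G_t$ for all $\sigma\in S^t$.

$[(ii)\Rightarrow(i)]$. For a plan $h$ and $\sigma\in S^t$ with $t\ge1$, let $\Lambda_\sigma(h)=F_y(V_\sigma(h))$, where $y$ lists consumption under $h$ along $\sigma$ before date $t$. Let $\Lambda_\varnothing=V_\varnothing$. For $\sigma\in S^T$, $\Lambda_\sigma(h)$ is the utility of the realized stream. Suppose that $\Lambda_\sigma(h)\ge\Lambda_\sigma(h')$ for all $\sigma\in S^T$. We extend this inequality to shorter histories by backward induction.

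Take $\sigma\in S^t$ with $t<T$. Let $z$ and $z'$ list consumption under $h$ and $h'$ along $\sigma$ through date $t$. Put $\xi(s)=V_{\sigma s}(h)$ and $\xi'(s)=V_{\sigma s}(h')$. The maps $F_z$ and $F_{z'}$ are restrictions of elements $\alpha_z$ and $\alpha_{z'}$ of $G_t$. The induction hypothesis says that $\alpha_z\circ\xi\ge\alpha_{z'}\circ\xi'$. Lemma \ref{lem:compare}, applied to $\alpha_{z'}^{-1}\alpha_z$, gives
$$
\Lambda_\sigma(h)=\alpha_z(I_\sigma(\xi))\ge\alpha_{z'}(I_\sigma(\xi'))=\Lambda_\sigma(h').
$$
At the empty history this is $h\succsim h'$.
\end{proof}

\end{document}
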